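\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Bin}{\mathrm{Binom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A gap that characterizes amenability]{A gap in the critical probabilities of bootstrap percolation characterizes amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Peres and Pete asked whether a finitely generated group is amenable exactly when all critical probabilities of bootstrap percolation on its Cayley graphs are 0 or 1. We prove that these critical probabilities do determine amenability, but through a different property. For a non-amenable group they are dense in $[0,1]$. For an amenable group they avoid $(9/10,1)$, and they avoid $[1/2,1)$ once the degree exceeds an absolute constant. The lamplighter group shows that $1/2$ cannot be lowered. The main step is an extremal property of trees. If $k/d$ is bounded away from 0 and 1, then on every infinite $d$-regular graph in which no finite set can resist the $k$-neighbor rule, the critical probability is at most that of the $d$-regular tree plus $O(d^{-1/2})$. No assumption on symmetry, growth or short cycles is needed.
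\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Let $G=(V,E)$ be an infinite, connected, simple $d$-regular graph, and let $1\le k\le d$. At time 0, declare the vertices occupied with probability $p$ and vacant otherwise, independently. At each later step, every vacant vertex with $k$ or more occupied neighbors becomes occupied, and stays so. This is {\bf bootstrap percolation} with the $k$-neighbor rule. We speak of {\bf complete occupation} if no vertex stays vacant forever. The {\bf critical probability} $p(G,k)$ is the infimum of the values of $p$ at which this event has positive probability.

On $\Z^n$, every critical probability is 0 or 1 \cite{vE,Sch}. On regular trees they can lie strictly in between \cite{CLR,BPP}. Balogh, Peres and Pete \cite{BPP} proved that $p(G,\lceil d/2\rceil)>0$ on every non-amenable regular graph. They ended their paper by asking whether amenability is what separates the two behaviors. For an infinite finitely generated group $\Gamma$, put
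$$
\PP(\Gamma):=\{p(G,k):\ G\text{ is a Cayley graph of }\Gamma,\ 1\le k\le \deg G\}.
$$
Here generating sets are finite and symmetric, and do not contain the identity. Their question is whether $\Gamma$ is amenable if and only if $\PP(\Gamma)\subseteq\{0,1\}$.

Our main result is that amenability can indeed be read off from $\PP(\Gamma)$. The correct criterion is a gap below 1.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ such that the following hold for every infinite finitely generated group $\Gamma$.
\begin{itemize}
\item[(i)] If $\Gamma$ is amenable, then $\PP(\Gamma)\cap(9/10,1)=\emptyset$. Moreover, on every Cayley graph $G$ of $\Gamma$ with degree at least $d_0$, and for every $k$,
$$p(G,k)<1/2\qquad\text{or}\qquad p(G,k)=1.$$
\item[(ii)] If $\Gamma$ is non-amenable, then $\PP(\Gamma)$ is dense in $[0,1]$. This remains true if only Cayley graphs of degree at least $d_0$ are used.
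\end{itemize}
In particular, $\Gamma$ is amenable if and only if $\PP(\Gamma)$ is not dense in $[0,1]$.
\end{theorem}

Part (i) holds, with the same proof, for all amenable vertex-transitive graphs. It comes from a bound that involves no group at all. To state this bound we need a notion from \cite{BPP}.

\begin{definition}
A non-empty connected set $W\subseteq V$ is a {\bf $(k-1)$-fort} if each of its vertices has at most $k-1$ neighbors outside $W$.
\end{definition}

An initially vacant $(k-1)$-fort stays vacant forever. So a transitive graph with a finite $(k-1)$-fort has $p(G,k)=1$. When this obstruction is absent, no graph is appreciably harder to occupy than the $d$-regular tree $\T_d$.

\begin{theorem}\label{extremal}
For every $a\in(0,1/2]$ there is a constant $C$ with the following property. Let $\gamma:=k/d\in[a,1-a]$. If $G$ is an infinite $d$-regular graph with no finite $(k-1)$-fort, then
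\begin{equation}\label{upper}
p(G,k)\le \gamma-\sqrt{\frac{\gamma(1-\gamma)\log d}{d}}+\frac{C}{\sqrt d}.
\end{equation}
On the other hand,
\begin{equation}\label{lower}
p(\T_d,k)\ge \gamma-\sqrt{\frac{\gamma(1-\gamma)\log d}{d}}-\frac{C}{\sqrt d}.
\end{equation}
Hence $p(G,k)\le p(\T_d,k)+2C/\sqrt d$.
\end{theorem}

A bound of the form $\gamma+o(1)$ is easy, see Lemma \ref{crude} below. The work lies in getting below $\gamma$, and by the same amount as on the tree, although neighborhoods in $G$ may overlap almost completely.

Part (ii) of Theorem \ref{main} follows from a theorem of Thom \cite{Thom} and the next estimate. The {\bf spectral radius} of $G$ is the norm of the transition operator of simple random walk on $\ell^2(V)$.

\begin{proposition}\label{spectral}
If $G$ is an infinite $d$-regular Cayley graph with spectral radius $\rho$, then
$$k/d-2\rho^{2/3}\le p(G,k)\le k/d+\rho .$$
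\end{proposition}

Finally, the gap $[1/2,1)$ cannot be enlarged.

\begin{proposition}\label{lamp}
Let $\Gamma$ be a finitely generated group containing the lamplighter group $\Z_2\wr\Z$. There are a constant $C$ and Cayley graphs $G$ of $\Gamma$, with arbitrarily large degree $d$, such that
$$|p(G,k)-k/d|\le C\sqrt{(\log d)/d}\qquad\text{for all }k\le d/2-C.$$
\end{proposition}

Thus, for the amenable group $\Z_2\wr\Z$, the limit points of the critical probabilities as the degree tends to infinity form exactly the set $[0,1/2]\cup\{1\}$. This is also why the criterion proposed in \cite{BPP} has to be modified. We do not know whether the restriction to degrees at least $d_0$ is needed; see Section \ref{open}.
\medskip

The model goes back to \cite{CLR}. After \cite{BPP}, it was studied further on regular trees \cite{FS}, Galton--Watson trees \cite{BGHJP} and hyperbolic lattices \cite{STBT}. For ordinary percolation, the analogue of our problem is the non-uniqueness conjecture of \cite{BS}. It was proved for suitable generating sets in \cite{PSN,Thom}, and a proof in general has recently been announced \cite{OAI}.

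The closest relative of Theorem \ref{extremal} is the theorem of Balogh, Bollob\'as and Morris \cite{BBM} that the majority rule on the $d$-dimensional hypercube has critical probability $\frac12-(\frac12+o(1))\sqrt{(\log d)/d}$. It was extended to a class of high-dimensional graphs in \cite{CEGK}; for high-dimensional tori see \cite{KP}. These papers treat finite graphs, and \cite{BBM,CEGK} have a smaller error term than (\ref{upper}). Their arguments use that neighborhoods overlap very little, which a general Cayley graph need not satisfy. For background on amenability see \cite{LP}.
\medskip

We close the introduction with some conventions and two simple lemmas. Unless a time is mentioned, ``occupied'' and ``vacant'' refer to time 0. We write $F$ for the random set of vertices that stay vacant forever. Every vertex of $F$ has at most $k-1$ neighbors outside $F$, so the components of $F$ are $(k-1)$-forts. On an infinite transitive graph, complete occupation has probability 0 or 1, by ergodicity. Hence on such a graph $\Pr_p(o\in F)>0$ implies $p(G,k)\ge p$.

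We will often use Hoeffding's inequality. It says that a sum of at most $N$ independent indicators exceeds its mean by $t$ or more with probability at most $e^{-2t^2/N}$, and likewise for the lower tail.

The first lemma is the familiar degeneracy ordering of graph theory.

\begin{lemma}\label{order} {\bf (Ordering)}
If $G$ has no finite $(k-1)$-fort, then $V$ has a linear order $\prec$ in which every vertex has at least $k$ later neighbors.
\end{lemma}

\begin{proof}
Every finite non-empty $W\subset V$ has a vertex with at least $k$ neighbors outside $W$, since otherwise its components would be forts. Put such a vertex last in $W$, delete it, and repeat. Then put $V\setminus W$ after $W$, in any order. Now every vertex of $W$ has $k$ later neighbors. Let $W$ increase to $V$, and pass to a subsequence along which the relative order of each pair of vertices stabilizes.
\end{proof}

The second is a standard path-counting argument.

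\begin{lemma}\label{crude}
Suppose that $G$ has no finite $(k-1)$-fort. If
\begin{equation}\label{crudecond}
d(d-1)^2(1-p)\,\Pr\bigl(\Bin(d,p)<k\bigr)<1,
\end{equation}
then $F=\emptyset$ almost surely. In particular, $p(G,k)\le k/d+\sqrt{(3\log d)/(2d)}$.
\end{lemma}

\begin{proof}
If $o\in F$, then $F$ contains an infinite self-avoiding path from $o$. Let $v_0=o$. Let $v_{i+1}$ be the vertex that follows the last visit of this path to the ball of radius 2 around $v_i$. Consecutive $v_i$ are at distance exactly 3, and any two are at distance at least 3. Each $v_i$ is vacant and has fewer than $k$ occupied neighbors.

For a fixed sequence with these distances, the corresponding events are independent. There are at most $d(d-1)^2$ choices for $v_{i+1}$ given $v_i$, so (\ref{crudecond}) gives $\Pr_p(o\in F)=0$. The last claim follows from Hoeffding's inequality.
\end{proof}

\section{Regular graphs without finite forts}\label{regular}

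In this section we prove Theorem \ref{extremal}. All constants depend only on $a$. We may assume that $d$ is large in terms of $a$, since the other cases are absorbed in $C$. Set
$$
L:=\sqrt{\log d},\qquad \sigma:=\sqrt{\gamma(1-\gamma)/d},\qquad n:=\lfloor \sqrt d/\log d\rfloor .
$$
Fix an order from Lemma \ref{order}, and for each vertex $v$ fix a set $\Out(v)$ of exactly $k$ later neighbors. A path $x_0,x_1,\dots$ is {\bf ascending} if $x_{i+1}\in\Out(x_i)$ for all $i$. Such a path is self-avoiding. The {\bf ascending walk} $X_0,X_1,\dots$ chooses $X_{i+1}$ uniformly from $\Out(X_i)$. None of this depends on the initial configuration.

The plan is to count ascending paths in $F$ in two ways, refining the first moment bound for trees in \cite[Section 2, Remark 2]{BPP}. When $p$ is close to $\gamma$, a typical vertex of $F$ has almost all of its vacant neighbors in $F$. So a constant fraction of the vacant ascending $n$-step paths from it should stay in $F$. On the other hand, almost every such path should meet a vertex with $k$ occupied neighbors. This second statement requires that the ascending walk keeps seeing new neighborhoods, which we prove first.

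\begin{lemma}\label{visits} {\bf (Skipping Lemma)}
There is a constant $C_1$ such that, for every starting vertex and every set $B$ of at most $d$ vertices,
$$\E\,\bigl|\{0\le i\le n: X_i\in B\}\bigr|\le e^{C_1L}.$$
\end{lemma}

\begin{proof}
Let $g(w):=\sum_{i=0}^n\Pr(X_i=w)$. For an integer $m$, let $\Phi(m)$ be the maximum of $g(B):=\sum_{w\in B}g(w)$ over all $B$ with $|B|\le m$. Then $\Phi(m)\le n+1$. Also, $\sum_w g(w)\varphi(w)\le\Phi(m)$ whenever $0\le\varphi\le1$ and $\sum_w\varphi(w)\le m$. Put $A:=\lceil 1/a\rceil\ge d/k$ and $b:=\lceil e^L\rceil$.

Take $m\ge d$ and $|B|\le m$, and let $f(w):=|\Out(w)\cap B|/k$. By conditioning on the previous position of the walk, and by counting edges,
\begin{equation}\label{first}
g(B)\le 1+\sum_w g(w)f(w)\qquad\text{and}\qquad \sum_w f(w)\le \frac{dm}{k}\le Am .
\end{equation}

The walk never returns to a vertex that it has passed in the order. To use this, let $J_i$ be the number of $u\in B$ with $X_i\prec u\preceq X_{i+1}$. Then $\sum_{i=0}^nJ_i\le m$. Suppose that $X_i=w$, and list the $s=kf(w)$ elements of $\Out(w)\cap B$ in increasing order. If the walk moves to the $t$th of them, then $J_i\ge t$. Hence
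$$\E(J_i\mid X_i=w)\ge \frac{1+\dots+s}{k}\ge \frac{kf(w)^2}{2},$$
and therefore
\begin{equation}\label{second}
\sum_w g(w)f(w)^2\le \frac{2m}{k}\le\frac{2Am}{d}.
\end{equation}

Now $f\le b^{-1}\varphi+bf^2$, where $\varphi:=\min\{bf,1\}$ has sum at most $Abm$. So (\ref{first}) and (\ref{second}) give
$$
\Phi(m)\le 1+\frac{2Abm}{d}+\frac{\Phi(Abm)}{b}\le \frac{3Abm}{d}+\frac{\Phi(Abm)}{b}.
$$
For $t_j:=(Ab)^{-j}\,\Phi\bigl(d(Ab)^j\bigr)$ this reads $t_j\le 3Ab+At_{j+1}$. With $r:=\lceil L\rceil$ we have $b^r\ge d$, so $t_r\le (n+1)/d\le1$. Thus
$$\Phi(d)=t_0\le A^r(3br+1)\le e^{C_1L}$$
for a suitable $C_1$.
\end{proof}

Let $R:=e^{(C_1+1)L}$, and note that $R\le\sqrt d$ for large $d$. Call an ascending $n$-step path {\bf spread} if no vertex of $G$ has more than $R$ neighbors on it.

\begin{lemma}\label{spread}
From any starting vertex, $X_0,\dots,X_n$ is spread with probability at least $1-d^{-10}$.
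\end{lemma}

\begin{proof}
Let $N_w$ be the number of neighbors of $w$ on the walk, and let $M:=\lceil 2e^{C_1L}\rceil$. By Lemma \ref{visits} and Markov's inequality, $\Pr(N_w>M)\le1/2$ from every starting vertex. Apply the strong Markov property at the visits to the neighborhood of $w$ numbered $1,\,M+1,\,2M+1,\dots$. This gives
$$\Pr(N_w>jM)\le 2^{-j}\,\Pr(N_w\ge1).$$
We have $\sum_w\Pr(N_w\ge1)\le (n+1)d\le d^2$. Now take $j=\lceil 12\log_2d\rceil$, for which $jM\le R$, and sum over $w$.
\end{proof}

Next we show that a spread path is very unlikely to survive even the first step of the process.

\begin{lemma}\label{kill}
There is a constant $K>0$ such that the following holds for
\begin{equation}\label{pdef}
p:=\gamma-(L-K)\sigma .
\end{equation}
Let $\pi$ be a spread path, and condition on its vertices being vacant. Then the probability that every vertex of $\pi$ has fewer than $k$ occupied neighbors is at most $2d^{-10}$.
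\end{lemma}

\begin{proof}
We first find many vertices of $\pi$ with nearly disjoint neighborhoods. Select each vertex of $\pi$ independently with probability $\theta:=1/(2R\log d)$. Given that $x$ is selected, the expected number of its neighbors that are adjacent to another selected vertex is at most $dR\theta=d/(2\log d)$. So with conditional probability at least $1/2$ there are at most $d/\log d$ of them. Hence there is a deterministic set $I\subseteq\pi$ with
\begin{equation}\label{sizeI}
|I|\ge \frac{(n+1)\theta}{2}\ge \frac{\sqrt d}{4R\log^2 d},
\end{equation}
in which every $x$ has at most $d/\log d$ neighbors adjacent to $I\setminus\{x\}$.

For $x\in I$, split the neighbors of $x$ outside $\pi$ into the set $U'_x$ of those adjacent to $I\setminus\{x\}$ and the set $U_x$ of the others. The sets $U_x$ are pairwise disjoint, $|U'_x|\le d/\log d$, and $|U_x|+|U'_x|\ge d-R$. Consider the events
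\begin{align*}
E'_x&:=\bigl\{U'_x\text{ has at least }p|U'_x|-3\sqrt d\text{ occupied vertices}\bigr\},\\
E_x&:=\bigl\{U_x\text{ has at least }p|U_x|+(L-K)\sigma d+4\sqrt d\text{ occupied vertices}\bigr\}.
\end{align*}
They are not affected by the conditioning. If both occur, then the number of occupied neighbors of $x$ is at least
$$p(d-R)+(L-K)\sigma d+\sqrt d\ \ge\ k.$$
By Hoeffding's inequality, $E'_x$ fails with probability at most $d^{-18}$.

We may assume $L\ge K$. The number of occupied vertices in $U_x$ is binomial, with standard deviation $\sigma d\,(1+O(L^{-2}))$, and $\sigma d$ is of order $\sqrt d$. So $E_x$ asks for an excess of at most $L-K+C_2$ standard deviations, where $C_2$ does not depend on $K$. Choose $K:=C_1+C_2+3$, and put $y:=L-C_1-3$.

We use the classical moderate deviation estimate \cite[Section VII.6]{Fe}. If $y\to\infty$ and $y=o(N^{1/6})$, then $\Bin(N,p)$ exceeds its mean by $y$ standard deviations with probability $(1+o(1))\,e^{-y^2/2}/(y\sqrt{2\pi})$. This is a consequence of Stirling's formula, and is uniform for $p$ in a compact subset of $(0,1)$. Since $e^{-L^2/2}=d^{-1/2}$, for large $d$ we obtain
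$$
\Pr_p(E_x)\ge \frac{e^{(C_1+2)L}}{\sqrt d}=\frac{Re^{L}}{\sqrt d}.
$$
The events $E_x$ are independent. By (\ref{sizeI}), the probability that none of them occurs is at most $\exp\bigl(-e^L/(4\log^2d)\bigr)\le d^{-10}$. Adding $|I|\,d^{-18}$ for the events $E'_x$ completes the proof.
\end{proof}

\noindent{\it Proof of Theorem \ref{extremal}.}
Let $p$ be as in (\ref{pdef}), and let $q:=1-p$. Since $\sigma\le 1/(2\sqrt d)$, for (\ref{upper}) it is enough to show that $\Pr_p(o\in F)=0$ for every vertex $o$. Put
$$h:=p(d-k)-4L\sqrt d .$$
Then $h\ge a^2d/2$, and $qk-h=k-pd+4L\sqrt d$ lies in $[0,5L\sqrt d]$. By the choice of $n$,
\begin{equation}\label{ratio}
(qk/h)^j\le \exp\bigl(10/(a^2L)\bigr)\le 2\qquad\text{for }0\le j\le n .
\end{equation}

Call a vertex $v$ {\bf sheltered} if fewer than $h$ of its $d-k$ neighbors outside $\Out(v)$ are occupied. Suppose that $v\in F$ is not sheltered. It has at most $k-1$ neighbors outside $F$, and at least $h$ of these are not in $\Out(v)$. Therefore
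\begin{equation}\label{branch}
|\Out(v)\cap F|\ge h .
\end{equation}
Every $v\in F$, sheltered or not, has $\Out(v)\cap F\ne\emptyset$.

An ascending path $x_0,\dots,x_j$ is a {\bf witness} if all its vertices are vacant and one of the following holds:
\begin{itemize}
\item $0\le j<n$, and $x_j$ is sheltered;
\item $j=n$, and every $x_i$ has fewer than $k$ occupied neighbors.
\end{itemize}
Its {\bf weight} is $h^{-j}$. Whether a path is a witness depends only on the states of the vertices within distance 1 of it. We claim the following for every vertex $x$.
\begin{itemize}
\item[(A)] If $x\in F$, then the witnesses that start at $x$ and lie in $F$ have total weight at least 1.
\item[(B)] The expected total weight of all witnesses starting at $x$ is at most $d^{-9}$.
\end{itemize}

For (A), start a walk at $x$ that moves from $v$ to a uniform element of $\Out(v)\cap F$. Stop it at the first sheltered vertex or after $n$ steps, whichever comes first. Every outcome is a witness in $F$. By (\ref{branch}), the probability of an outcome is at most its weight.

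For (B), note that there are $k^j$ ascending $j$-step paths from $x$, each vacant with probability at most $q^j$. Condition on one of them being vacant. This fixes at most $n+1\le L\sqrt d$ states. So its endpoint can be sheltered only if a sum of at most $d$ independent indicators falls $3L\sqrt d$ below its mean. This has probability at most $d^{-18}$. For $j=n$ we use Lemmas \ref{spread} and \ref{kill} instead. By (\ref{ratio}), the expected total weight is at most
$$2nd^{-18}+2\,(d^{-10}+2d^{-10})\le d^{-9}.$$

Claims (A) and (B) already give $\Pr_p(o\in F)\le d^{-9}$. To get 0, we string witnesses together. A {\bf chain} of length $\ell$ is a sequence of witnesses $\pi_1,\dots,\pi_\ell$, at pairwise distance at least 3, such that $\pi_1$ starts at $o$ and each $\pi_{i+1}$ starts within distance 3 of $\pi_i$. Its weight is the product of their weights. Let $Z_\ell$ be the total weight of all chains of length $\ell$.

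Paths at pairwise distance at least 3 are witnesses independently. Given $\pi_i$, there are at most $(n+1)d^3\le d^4$ possible starting points for $\pi_{i+1}$. So (B) gives
\begin{equation}\label{EZ}
\E Z_\ell\le d^{-5\ell}.
\end{equation}

Now suppose that $o\in F$. For a finite path $\pi$ in $F$, let $y(\pi)$ be the $\prec$-last vertex of $F$ within distance 2 of $\pi$. Let $x(\pi)$ be the first element of $\Out(y(\pi))\cap F$. Consider the sequences of witnesses $\pi_1,\dots,\pi_\ell$ in $F$ such that $\pi_1$ starts at $o$ and $\pi_{i+1}$ starts at $x(\pi_i)$. By (A) and induction, their total weight is at least 1.

Each of these sequences is a chain. Indeed, $x(\pi_i)$ is within distance 3 of $\pi_i$. Moreover, $y(\pi_i)\prec x(\pi_i)\preceq y(\pi_{i+1})$, so all vertices of $\pi_{i+1},\dots,\pi_\ell$ come after $y(\pi_i)$. They belong to $F$, so by the definition of $y(\pi_i)$ they are at distance at least 3 from $\pi_i$.

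Thus $o\in F$ implies $Z_\ell\ge1$ for all $\ell$. By (\ref{EZ}), $\Pr_p(o\in F)=0$, which proves (\ref{upper}).
\smallskip

It remains to prove (\ref{lower}). Let $u:=\gamma-L\sigma$. By Chernoff's bound and Taylor's formula,
\begin{align*}
\Pr\bigl(\Bin(d,u)\ge k\bigr)&\le\exp\Bigl(-d\gamma\log\frac{\gamma}{u}-d(1-\gamma)\log\frac{1-\gamma}{1-u}\Bigr)\\
&=e^{-L^2/2+o(1)}\le\frac2{\sqrt d}.
\end{align*}
Take $p:=u-2/\sqrt d$, and root $\T_d$ at $o$. A vertex can help to occupy its parent only if it became occupied without the help of that parent. So the fate of $o$ is unchanged if every vertex looks only at its children.

In this modified process, the children of a vertex evolve independently. If every vertex is occupied at time $t$ with probability at most $u$, then at time $t+1$ the probability is at most $p+\Pr(\Bin(d,u)\ge k)\le u$. Hence $\Pr_p(o\in F)\ge1-u>0$, and $p(\T_d,k)\ge p$.
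\qed

\section{Amenable and non-amenable groups}\label{groups}

\noindent{\it Proof of Theorem \ref{main}(i).}
Let $G$ be an infinite amenable transitive graph of degree $d$, and suppose that $p(G,k)<1$. Then $G$ has no finite $(k-1)$-fort. Indeed, such a fort would have infinitely many disjoint translates, and for $p<1$ one of them would be vacant almost surely.

In the order of Lemma \ref{order}, each vertex has at most $d-k$ earlier neighbors. So a finite set $W$ spans at most $(d-k)|W|$ edges, and its edge boundary satisfies
\begin{equation}\label{cheeger}
|\partial_eW|\ge d|W|-2(d-k)|W|=(2k-d)|W| .
\end{equation}
By amenability, $|\partial_eW|/|W|$ can be arbitrarily small. Hence $k\le d/2$.

For $p=9/10$ we now have $\Pr(\Bin(d,p)<k)\le 2^d(p(1-p))^{d/2}=(3/5)^d$. The sequence $d(d-1)^2(3/5)^d$ increases up to $d=7$, where it is less than $7.1$, and then decreases. So (\ref{crudecond}) holds, and $p(G,k)\le9/10$.

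Finally, let $d$ be large. If $k<d/4$, then Lemma \ref{crude} gives $p(G,k)<1/2$. If $d/4\le k\le d/2$, then Theorem \ref{extremal} with $a=1/4$ gives $p(G,k)<k/d\le1/2$.
\qed
\medskip

For non-amenable groups we use a variance bound of Lyons and Nazarov \cite[Sections 2 and 3]{LN}; see also \cite{KT}. Let $G$ be a Cayley graph of $\Gamma$ with spectral radius $\rho$. Let $A\subseteq\Gamma$ be a random set of density $u$ that is a measurable, $\Gamma$-equivariant function of i.i.d.\ labels on the vertices. Then the fraction $Y$ of the neighbors of a fixed vertex that lie in $A$ satisfies
\begin{equation}\label{var}
\E Y=u\qquad\text{and}\qquad\Var(Y)\le\rho^2u(1-u).
\end{equation}
The reason is that the representation of $\Gamma$ on the mean zero functions of the labels is a sum of subrepresentations of the regular one. We use (\ref{var}) as the expander mixing lemma is used for majority dynamics on finite graphs, for instance in \cite{MNT}.
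\medskip

\noindent{\it Proof of Proposition \ref{spectral}.}
Let $\gamma:=k/d$. Let $u_t$ be the probability that $o$ is occupied at time $t$, and let $Y_t$ be the fraction of its neighbors occupied at that time. The bound (\ref{var}) applies to $Y_t$, with $u=u_t$.

Suppose that $p>\gamma+\rho$. If $o$ is vacant at time $t+1$, then $Y_t<\gamma$. Since $u_t\ge p$, Chebyshev's inequality gives
$$1-u_{t+1}\le\frac{\rho^2}{(p-\gamma)^2}\,(1-u_t).$$
So $u_t\to1$, which proves the upper bound.

For the lower bound, let $\delta:=\rho^{2/3}$ and $p:=\gamma-2\delta$. We may assume that $p>0$. If $o$ is occupied at time $t+1$, then either it was occupied at time 0 or $Y_t\ge\gamma$. So $u_t\le\gamma-\delta$ implies
$$u_{t+1}\le p+\frac{\rho^2}{4\delta^2}=\gamma-2\delta+\frac\delta4\le\gamma-\delta .$$
By induction, $\Pr_p(o\in F)\ge\delta>0$.
\qed
\medskip

\noindent{\it Proof of Theorem \ref{main}(ii).}
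By \cite[Theorem 1]{Thom}, a finitely generated non-amenable group has finite symmetric generating sets $S$ with arbitrarily small spectral radius $\rho$. The return probability in two steps is $1/|S|\le\rho^2$, so $|S|\to\infty$ as $\rho\to0$. If $S$ contains the identity, delete it; the new spectral radius is at most $(|S|\rho+1)/(|S|-1)$.

We thus get Cayley graphs $G_j$ with degrees $d_j\to\infty$ and spectral radii tending to 0. By Proposition \ref{spectral}, $p(G_j,\lceil\gamma d_j\rceil)\to\gamma$ for every $\gamma\in(0,1)$.
\qed

\section{Lamplighter groups}\label{lamplighter}

Let $H$ be a finite group of order $m\ge2$. The {\bf Diestel--Leader graph} $DL(m,m)$ has vertices $(f,z)$, where $z\in\Z$ is the {\bf level} and $f:\Z\to H$ is finitely supported. We call $f(i)$ the $i$th lamp. The vertices $(f,z)$ and $(f',z+1)$ are adjacent if $f$ and $f'$ agree outside $\{z\}$, and there are no other edges. This is a $2m$-regular Cayley graph of $H\wr\Z$, see \cite{Woess}.

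\begin{lemma}\label{cover}
Let $p\le1/2$ and $\lambda:=\sqrt{5m\log m}$. On $DL(m,m)$ there is a random set $D$, containing all occupied vertices, such that $\Pr_p(o\in D)<1$ and every vertex outside $D$ has fewer than $2(pm+\lambda+4)$ neighbors in $D$.
\end{lemma}

We cover the unusually dense regions by boxes, scale by scale, in the spirit of \cite{BBPS,KP}. There are infinitely many scales, so we stagger the boxes in such a way that an uncovered vertex touches boxes of only boundedly many scales.

\begin{proof}
A {\bf box} over an integer interval $[s,t]$ consists of all vertices with level in $[s,t]$ whose lamps outside $\{s,\dots,t-1\}$ take prescribed values. A {\bf family} consists of $m$ boxes over $[s,t]$ whose prescriptions differ only in lamp $t$, or only in lamp $s-1$. The boxes in a family are disjoint.

We use only the following intervals, where $i\in\Z$, and $j$ is called the {\bf scale}:
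$$
I_{0,i}:=[i,i+1],\qquad I_{j,i}:=\bigl[\,i2^j-2^{j-1},\ (i+1)2^j+2^{j-1}\bigr]\quad(j\ge1).
$$
The {\bf parent} of $I_{j,i}$ is $I_{j+1,\lfloor i/2\rfloor}$. The parent of $[s,t]$ contains $[s-1,t+1]$, so every family lies in a single box over the parent interval. For $j\ge1$, the endpoints of $I_{j,i}$ are odd multiples of $2^{j-1}$. Hence every integer is the right endpoint of at most two of our intervals, and the left endpoint of at most two.

A box of scale 0 has two levels, with $m$ vertices each. Call it {\bf bad} if one of its levels has at least $pm+\lambda$ occupied vertices. Call a box over $I_{j+1,i}$ bad if it contains a family over $I_{j,2i}$ or $I_{j,2i+1}$ with at least three bad members. Whether a box is bad depends only on the states inside it. Let $D$ be the union of the occupied set and all bad boxes.

Let $\beta_j$ be the supremum of the probability of being bad over boxes of scale $j$. By Hoeffding's inequality, $\beta_0\le2m^{-10}\le m^{-8}$. A box of scale $j+1$ has $2^{j+2}$ free lamps, so at most $4m^{2^{j+2}-2}$ families are relevant to it. Therefore
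$$\beta_{j+1}\le 4m^{2^{j+2}-2}\binom m3\beta_j^3\le m^{2^{j+3}}\beta_j^3 .$$
By induction, $\beta_j\le m^{-2^{j+3}}$. A vertex lies in at most three boxes of each scale, so $\Pr_p(o\in D)\le p+3\sum_j\beta_j<1$.

Now let $v\notin D$ have level $z$. Its $m$ lower neighbors form one level of a box of scale 0 that contains $v$. This box is not bad, so fewer than $pm+\lambda$ of them are occupied.

Suppose that a bad box over $[s,t]$ contains a lower neighbor of $v$. It does not contain $v$, so $t=z-1$. For each such interval, the lower neighbors of $v$ lie in the $m$ different boxes of one family. The box over the parent interval that contains this family also contains $v$, so it is not bad. Hence at most two members of the family are bad. At most two intervals have $t=z-1$, so at most four lower neighbors of $v$ lie in bad boxes. The same argument applies to the upper neighbors, with $s=z+1$.
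\end{proof}

\noindent{\it Proof of Proposition \ref{lamp}.}
Let $r\ge1$ and $m:=2^r$. The elements of $\Z_2\wr\Z$ whose level is divisible by $r$ form a subgroup $\Lambda\cong\Z_2^r\wr\Z$. Let $S_r$ be its generating set with Cayley graph $DL(m,m)$. Fix a generating set $S$ of $\Gamma$, independent of $r$, and let $G$ be the Cayley graph of $\Gamma$ for $S\cup S_r$. Each left coset of $\Lambda$ carries a copy of $DL(m,m)$, and each vertex has at most $|S|$ further neighbors. In particular, $2m\le d\le 2m+|S|$.

Let $k\le m$. Given a finite non-empty set, intersect it with a coset that it meets, and take a vertex of maximal level there. This vertex has at least $m$ neighbors outside the set. So $G$ has no finite $(k-1)$-fort, and Lemma \ref{crude} gives the upper bound.

For the lower bound, put $p:=(k-2\lambda-8-|S|)/(2m)$, which we may assume to be positive. Take the set $D\subseteq\Lambda$ from Lemma \ref{cover}. The set $D\cup(\Gamma\setminus\Lambda)$ contains all occupied vertices. Every vertex outside it has fewer than $2(pm+\lambda+4)+|S|=k$ neighbors in it. Hence $\Lambda\setminus D\subseteq F$, and
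$$p(G,k)\ge p\ge k/d-C\sqrt{(\log d)/d},$$
with $C$ depending only on $|S|$.
\qed

\section{Concluding remarks and open problems}\label{open}

\noindent{\bf Small degrees.} Our proof of Theorem \ref{extremal} is asymptotic, and we have not computed $d_0$. For smaller degrees we have established only the gap $(9/10,1)$. {\it Is $p(G,k)\notin(1/2,1)$ for every amenable Cayley graph $G$ and every $k$?}

This is true for $k\le2$, and hence for all degrees up to 5. Indeed, if there is no finite $(k-1)$-fort, then every vertex of $F$ starts an infinite vacant ascending path. There are $k^j$ ascending paths of $j$ steps from a vertex, so $p(G,k)\le1-1/k$. For trees this bound appears in \cite{BPP}.
\medskip

\noindent{\bf Critical probabilities and isoperimetry.} Let $\iota(G):=\inf_W|\partial_eW|/|W|$ be the Cheeger constant. By (\ref{cheeger}) and Lemma \ref{crude}, every infinite transitive graph with $p(G,k)<1$ satisfies
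$$\iota(G)\ge\bigl(2p(G,k)-1\bigr)d-\sqrt{6d\log d}.$$
So a single critical probability well inside $(1/2,1)$ forces expansion proportional to the degree. On $\T_d$, with $k/d$ close to 1, the two sides are close relative to $d$.
\medskip

\noindent{\bf Below the gap.} Proposition \ref{lamp} shows that an amenable group can fill the whole of $[0,1/2]$. Its proof uses the large finite subgroups of $\Z_2\wr\Z$. {\it For which amenable groups is $\PP(\Gamma)$ dense in $[0,1/2]$?} We do not know the answer for the Baumslag--Solitar group $BS(1,2)$, for lattices in Sol, or for Grigorchuk's group.
\medskip

\noindent{\bf Finite graphs.} {\it Does (\ref{upper}) hold for a $d$-regular graph on $N$ vertices in which every $(k-1)$-fort has more than $d^{C}\log N$ vertices, for a large constant $C$?} Here the critical probability is the density at which complete occupation has probability $1/2$. A finite graph is itself a fort, so the order of Lemma \ref{order} would have to be replaced by local ones.

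\end{document}
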